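\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Divisible products in intervals]{Bounds for a problem of Erd\H{o}s and Sur\'anyi on divisible products in intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_n$ be the infimum of all $c\ge 1$ such that, for every set $A$ of $n$ positive integers, every interval of positive reals of length $c\max A$ contains $n$ distinct integers whose product is divisible by the product of $A$. Erd\H{o}s and Sur\'anyi found that $c_2=1$ and $c_3=\sqrt2$, and asked about $c_n$ in general. We prove that $c_n$ tends to infinity, and more precisely that
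$$
\frac{\log n}{(\log\log n)^2}\ll c_n\le n^{1/4+o(1)}.
$$
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a positive integer $n$, let $c_n$ be the infimum of the real numbers $c\ge1$ for which the following holds. For every set
\[
A=\{a_1<a_2<\cdots<a_n\}
\]
of positive integers and every $x\ge0$, one can find distinct integers $b_1,\dots,b_n$ with
\[
x<b_i<x+ca_n\quad(1\le i\le n)\qquad\text{and}\qquad a_1a_2\cdots a_n\mid b_1b_2\cdots b_n.
\]

Erd\H{o}s and Sur\'anyi \cite{ES59} proved in 1959 that $c_2=1$ and $c_3=\sqrt2$, and raised the problem of estimating $c_n$ for larger $n$. When Erd\H{o}s returned to it in \cite{Er92}, he had no good bound in either direction, and the question now appears in the discussion of Erd\H{o}s Problem \#708 on Bloom's website \cite{Bloom}. The estimate $c_n\ll\sqrt n$ follows from another theorem of \cite{ES59}, according to which an interval of length $O(\sqrt n\,a_n)$ contains distinct $b_i$ with $a_i\mid b_i$. As far as we know, it has remained open whether $c_n$ is bounded. We show here that it is not, and we also lower the exponent in the upper bound to $1/4+o(1)$. We do not determine the order of growth of $c_n$.

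More is known about the stronger requirement $a_i\mid b_i$. Ruzsa \cite{Ruzsa} showed that no constant multiple of $a_n$ is long enough for it, even when $A$ consists of primes. Green and Ruzsa \cite{GR} connected the multiples of primes in an interval with the arithmetic Kakeya conjecture, and Chen and Korsky \cite{CK} recently improved the upper and lower bounds for initial segments of the integers and of the primes. Examples made of primes say nothing about $c_n$, however. If the $a_i$ are pairwise coprime, then one integer can take care of all the $a_i$ that divide it, and any $a_n$ consecutive integers suffice. A lower bound for $c_n$ therefore needs the $a_i$ to share prime factors, and it has to rule out every way of redistributing these factors among the $b_i$.

We achieve this by a counting argument. Each element of our set $A$ is a product of $j$ primes from a certain set $\mathcal P$, while no integer in our interval has exactly $j$ prime factors in $\mathcal P$. A few have $j+1$, and all others have at most $j-1$. Any $n$ of them then have fewer than $jn$ such factors in total.

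\subsection{Sources of the arguments}

Two-parameter families of moduli, placed with the Chinese Remainder Theorem so that their multiples coincide, were used by Erd\H{o}s and Selfridge \cite{Er78} and by van Doorn, Li and Tang \cite{vDLT}. Green and Ruzsa \cite{GR} used the Green--Tao theorem to make the moduli in constructions of this type prime. For the same purpose we need the theorem of Green, Tao and Ziegler on linear forms in primes. The upper bound uses an observation of Erd\H{o}s \cite{Er55} on consecutive integers, and a second moment estimate for unions of progressions of the kind studied by Gilboa and Pinchasi \cite{GP}. We derive the latter from a theorem of Dyer and Harman.

\subsection{Paper organization}

Section~\ref{sec:statement} contains the main theorem and reduces it to two statements, one for each bound. The first of these is proved in Section~\ref{sec:lower}, by the construction described above. The second is proved in Section~\ref{sec:upper}, by counting the endpoints of walks in a bipartite divisibility graph.

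\section{Statement and deduction of the main result}\label{sec:statement}

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa>0$ such that, for every $\epsilon>0$ and all sufficiently large $n$,
\[
\frac{\kappa\log n}{(\log\log n)^2}\le c_n\le n^{1/4+\epsilon}.
\]
\end{theorem}

For the lower bound, Theorem~\ref{thm:lower} below provides an absolute constant $K\ge1$ such that
\begin{equation}\label{eq:lower}
c_n\ge C/2\qquad\text{whenever } C\ge3 \text{ and } n\ge\exp\bigl(KC(\log C)^2\bigr).
\end{equation}
For large $n$ we may take $C=K^{-1}\log n/(\log\log n)^2$, which gives the first inequality of Theorem~\ref{thm:main}.

For the upper bound we let a single integer deal with one element of $A$ completely, and with several others in part. Say that a positive integer $b$ \emph{serves} a sequence $d_1,\dots,d_s$ of distinct divisors of $b$ if there are primes $p_2,\dots,p_s$, not necessarily distinct, such that
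\[
p_i\mid d_i\quad(2\le i\le s)\qquad\text{and}\qquad d_1p_2\cdots p_s\mid b.
\]
In that case
\begin{equation}\label{eq:serve}
d_1d_2\cdots d_s\ \Big|\ b\cdot\frac{d_2}{p_2}\cdots\frac{d_s}{p_s}.
\end{equation}
For a finite set $R$ of positive integers, let $s_R(b)$ be the greatest length of a sequence in $R$ that $b$ serves, with $s_R(b)=0$ if no element of $R$ divides $b$.

Fix $\delta\in(0,1)$, let $n$ be large, and put $c:=\lceil n^{1/4}\rceil$. Theorem~\ref{thm:upper} will show that
\begin{equation}\label{eq:key}
\sum_{b\in J\cap\mathbb Z}s_R(b)\ge c^{-\delta}|R|
\end{equation}
for every real $M>0$, every set $R\subseteq(M/2,M]$ of at most $n$ integers, and every half-open interval $J\subset(0,\infty)$ of length $cM$. Let us see how the upper bound follows.

Take a set $S\subseteq(M/2,M]$ of at most $n$ integers, and go through the integers $b\in J$ one at a time. If $b$ has a divisor in what is left of $S$, we select $b$ and remove a longest sequence that it serves. Let $R$ be the set that remains at the end. At least $s_R(b)$ elements were removed at $b$, so \eqref{eq:key} gives $|R|\le|S|/(1+c^{-\delta})$. After
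\[
w:=\lfloor 2c^{\delta}\log n\rfloor+1
\]
such rounds on disjoint intervals, nothing is left. By \eqref{eq:serve}, any half-open interval of length $wcM$ thus allows us to replace every element of $S$ either by a selected integer or by one of its own proper divisors. The selected integers are distinct, and the product of $S$ divides the product of the replacements.

We apply this repeatedly. Before stage $i\ge0$, each $a\in A$ will have been replaced either by a selected integer or by a divisor $d(a)\le a_n/2^i$ of $a$, starting with $d(a)=a$. A number $d>a_n/2^{i+1}$ divides fewer than $2^{i+1}$ elements of $A$. The divisors $d(a)>a_n/2^{i+1}$ can therefore be split into $2^{i+1}$ groups, none of which contains a repeated value. In stage $i$ we apply the previous paragraph to each group, with $M=a_n/2^i$ and a new interval each time. This takes a total length of $2wca_n$, and all divisors that remain are at most $a_n/2^{i+1}$.

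After $\lceil\log_2n\rceil$ stages, each remaining divisor has at least $n$ multiples in one further half-open interval of length $a_n$, so we can replace these divisors by distinct multiples. We now have $n$ distinct integers whose product is divisible by $a_1\cdots a_n$. Hence
\[
c_n\le 2wc\lceil\log_2n\rceil+1\ll n^{(1+\delta)/4}(\log n)^2,
\]
and the second inequality of Theorem~\ref{thm:main} follows because $\delta$ was arbitrary.

\section{The lower bound}\label{sec:lower}

We prove \eqref{eq:lower} in a stronger form, which shows that even slightly more than $n$ integers may not be enough.

\begin{theorem}\label{thm:lower}
There is an absolute constant $K\ge1$ with the following property. For all $C\ge3$ and $n\ge\exp(KC(\log C)^2)$, there are a set $A$ of $n$ positive integers and an open interval $I\subset(0,\infty)$ of length at least $\frac12C\max A$, such that every $B\subseteq I\cap\mathbb Z$ with $\prod_{a\in A}a\mid\prod_{b\in B}b$ satisfies
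\[
|B|\ge\Bigl(1+\frac1{KC\log C}\Bigr)n.
\]
\end{theorem}

The primes in the construction come from the following special case of \cite[Corollary~1.9]{GT10}, which is unconditional by \cite{GT12,GTZ}.

\begin{lemma}[Green, Tao and Ziegler]\label{lem:GTZ}
Let $\psi_1,\dots,\psi_t$ be linear forms in two variables with positive integer coefficients, no two of them proportional. Suppose that for every prime $p$ there is a point of $\mathbb Z^2$ at which none of the forms is divisible by $p$. Then for every $\eta>0$ there are integers $y,z$ with $0<y<\eta z$ such that all the $\psi_i(y,z)$ are prime.
\end{lemma}

We also need to compare two divisor sums. Let $D_j(x)$ be the number of $j$-tuples of positive integers with product at most $x$.

\begin{lemma}\label{lem:divisor}
For all $C\ge3$ and $j\ge2$ there is an $x\in[1,C^{4j}]$ with
\[
D_{j+1}(Cx)\le 11C(\log C)D_j(x).
\]
\end{lemma}

\begin{proof}
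Put $\tau:=1/\log C<1$ and $\sigma:=1+\tau$. We use the identity
\[
\int_1^\infty D_j(x)x^{-s-1}\,dx=\frac{\zeta(s)^j}{s}\qquad(s>1),
\]
together with $1/(s-1)<\zeta(s)<1+1/(s-1)$. These inequalities give $\zeta(1+\tau/2)<3\zeta(\sigma)$, so that
\[
\int_{C^{4j}}^\infty D_j(x)x^{-\sigma-1}\,dx\le e^{-2j}\zeta(1+\tau/2)^j\le\Bigl(\frac3{e^2}\Bigr)^j\zeta(\sigma)^j\le\frac{\zeta(\sigma)^j}{2\sigma}.
\]
Consequently,
\[
\int_1^{C^{4j}}\frac{D_{j+1}(Cx)}{x^{\sigma+1}}\,dx\le\frac{C^\sigma\zeta(\sigma)^{j+1}}{\sigma}\le2C^\sigma\zeta(\sigma)\int_1^{C^{4j}}\frac{D_j(x)}{x^{\sigma+1}}\,dx.
\]
Since $2C^\sigma\zeta(\sigma)<4eC\log C<11C\log C$, a suitable $x$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $j:=\lceil250C\log C\rceil$, take $x$ from Lemma~\ref{lem:divisor}, and let $l$ be the least positive integer with $l^jD_j(x)/j!\ge n$. We have $D_j(x)\le x^2\zeta(2)^j\le2^jC^{8j}$. If $K$ is large enough, the assumption on $n$ therefore implies $n>(j+1)^{2j}D_j(x)$, and hence $l>(j+1)^2$. In particular $(1-1/l)^j\ge\frac12$, and the minimality of $l$ yields
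\begin{equation}\label{eq:l}
n\le\frac{l^jD_j(x)}{j!}<2n.
\end{equation}

Next we choose the primes. Put
\[
Z:=\lfloor Cx\rfloor\qquad\text{and}\qquad\eta:=\tfrac12(Z+1)^{-j},
\]
and let the integer $T\ge2$ be so large that $Q:=T^l-1$ satisfies $T^{l-1}<\eta Q/2$. Consider the linear forms
\[
Qy+(T^g+uQ)z\qquad(0\le g<l,\ 1\le u\le Z).
\]
Their coefficients of $z$ are distinct, so no two are proportional. A prime that divides $Q$ divides none of their values at $(y,z)=(0,1)$, and any other prime divides none of their values at $(1,0)$. By Lemma~\ref{lem:GTZ} we can fix integers $y,z$ with $0<y<\eta z/2$ at which all the forms are prime. With
\[
q:=Qz\qquad\text{and}\qquad r_g:=Qy+T^gz\quad(0\le g<l),
\]
we have $0<r_g<\eta q$, and the numbers
\[
p_{g,u}:=r_g+uq\qquad(0\le g<l,\ 1\le u\le Z)
\]
form a set $\mathcal P$ of $lZ$ distinct primes. They exceed $q$, so they are coprime to $q$.

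For a product $p_{g_1,u_1}\cdots p_{g_i,u_i}$, in which repeated factors are allowed, we call $u_1\cdots u_i$ its \emph{level} and $g_1+\cdots+g_i\pmod l$ its \emph{index}. Subscripts of $r$ will be read modulo $l$. As $T^l\equiv1\pmod Q$, we have
\begin{equation}\label{eq:group}
r_gr_{g'}\equiv Q^2y^2+T^{g+g'}z^2\equiv r_0r_{g+g'}\pmod q.
\end{equation}
It follows that a product of $i$ primes from $\mathcal P$ with index $h$ is congruent to $r_0^{i-1}r_h$ modulo $q$.

For $v\le Cx$, let $V_i(v)$ be the number of products of $i$ primes from $\mathcal P$ with level at most $v$. Suppose we prescribe, for each $u$, the number $m_u$ of factors with second subscript $u$. There are $\prod_u\binom{l+m_u-1}{m_u}$ such products, a number between $l^i/\prod_um_u!$ and $(l+i)^i/\prod_um_u!$. The same multiplicities account for $i!/\prod_um_u!$ of the tuples counted by $D_i(v)$. Thus
\begin{equation}\label{eq:V}
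\frac{l^iD_i(v)}{i!}\le V_i(v)\le\frac{(l+i)^iD_i(v)}{i!}.
\end{equation}

By \eqref{eq:l} and \eqref{eq:V}, we can let $A$ consist of $n$ products of $j$ primes from $\mathcal P$, each of level at most $x$. Then
\[
\max A\le(1+\eta)^jxq^j\le\tfrac32xq^j.
\]
Now sort the products of $j+1$ primes from $\mathcal P$ with level at most $Cx$ by their index. Let $E$ be a smallest of the $l$ classes, and let $h$ be its index. Using \eqref{eq:V}, the inequality $l>(j+1)^2$, Lemma~\ref{lem:divisor} and \eqref{eq:l}, we find
\begin{equation}\label{eq:E}
|E|\le\frac{V_{j+1}(Cx)}l\le\frac{e\,l^jD_{j+1}(Cx)}{(j+1)!}\le\frac{22eC\log C}{j+1}\,n<\frac n4.
\end{equation}
Define the arithmetic progression
\[
\mathcal N:=\bigl\{N\in\mathbb Z:\ N\equiv r_0^jr_h\pmod q,\quad\tfrac12q^{j+1}<N\le Cxq^{j+1}\bigr\},
\]
and write $\Omega_{\mathcal P}(N):=\sum_{p\in\mathcal P}v_p(N)$, where $v_p$ is the $p$-adic valuation.

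\begin{claim}\label{claim:parity}
If $N\in\mathcal N$ and $\Omega_{\mathcal P}(N)\ge j$, then $N\in E$.
\end{claim}

\begin{proof}
Write $N=dk$, where $d$ is a product of $j$ primes from $\mathcal P$, of level $v$ and index $h'$ say. Let $g\equiv h-h'\pmod l$. By \eqref{eq:group} we have $dr_g\equiv r_0^jr_h\equiv dk\pmod q$. Since $d$ is coprime to $q$, this means that $k=r_g+uq$ for an integer $u$. Moreover $u\ge0$, because $k>0$ and $r_g<q$. If $u$ were $0$, we would have
\[
N<\bigl((Z+1)q\bigr)^j\eta q=\tfrac12q^{j+1},
\]
which is false. So $u\ge1$, and $uvq^{j+1}<N\le Cxq^{j+1}$. In particular $u\le Z$. Therefore $k$ is the prime $p_{g,u}$, and $N$ is a product of $j+1$ primes from $\mathcal P$ with level $uv\le Cx$ and index $h$.
\end{proof}

It remains to pass from $\mathcal N$ to consecutive integers. Write $\mathcal N=\{N_0+iq:1\le i\le H\}$, and take an integer $f$ with $2^f>\max\mathcal N$. The Chinese Remainder Theorem gives a positive integer $X$ with
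\[
qX\equiv N_0\pmod{p^f}\qquad\text{for all }p\in\mathcal P.
\]
Then $v_p(X+i)=v_p(N_0+iq)$ for all $p\in\mathcal P$ and $1\le i\le H$. We set $I:=(X,X+H+1)$, an interval of length
\[
H+1\ge\bigl(Cx-\tfrac12\bigr)q^j\ge\tfrac56Cxq^j>\tfrac12C\max A.
\]

By Claim~\ref{claim:parity}, at most $|E|$ integers $b\in I$ have $\Omega_{\mathcal P}(b)=j+1$, and all others have $\Omega_{\mathcal P}(b)\le j-1$. If the product of $B\subseteq I\cap\mathbb Z$ is divisible by the product of $A$, then \eqref{eq:E} gives
\[
jn\le\sum_{b\in B}\Omega_{\mathcal P}(b)\le(j-1)|B|+2|E|<(j-1)|B|+\frac n2.
\]
Hence $|B|>(1+\frac1{2j})n$, and the theorem follows.
\end{proof}

\section{The upper bound}\label{sec:upper}

By Section~\ref{sec:statement}, all that is left is to prove \eqref{eq:key}.

\begin{theorem}\label{thm:upper}
Let $\delta\in(0,1)$, and let the integer $c$ be sufficiently large in terms of $\delta$. Let $M>0$, let $R\subseteq(M/2,M]$ be a set of at most $c^4$ integers, and let $J\subset(0,\infty)$ be a half-open interval of length $cM$. Then
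\[
\sum_{b\in J\cap\mathbb Z}s_R(b)\ge c^{-\delta}|R|.
\]
\end{theorem}

In this section $o(1)$ refers to $c\to\infty$, uniformly in $M$, $R$ and $J$, and we put
\[
\gamma:=\frac{c}{2(\log c)^2}.
\]
We start by showing that the multiples of a small number of elements of $R$ cannot overlap much.

\begin{lemma}\label{lem:union}
Let $F\subseteq R$ with $1\le|F|\le c$. For each $a\in F$, let $Y(a)$ be a set of at least $\gamma/4$ multiples of $a$ in $J$. Then $\bigl|\bigcup_{a\in F}Y(a)\bigr|\ge|F|\,c^{1-o(1)}$.
\end{lemma}

\begin{proof}
Dyer and Harman \cite{DH} proved that, for every $\epsilon>0$ and every finite set $F$ of positive integers,
\[
\sum_{a,a'\in F}\frac{\gcd(a,a')}{\sqrt{aa'}}\ll_\epsilon|F|^{1+\epsilon}.
\]
Since
\[
|Y(a)\cap Y(a')|\le1+\frac{cM}{\operatorname{lcm}(a,a')}\le1+2c\,\frac{\gcd(a,a')}{\sqrt{aa'}},
\]
we get $\sum_{a,a'\in F}|Y(a)\cap Y(a')|\le|F|\,c^{1+o(1)}$. By the Cauchy--Schwarz inequality, this sum multiplied by the size of the union is at least $(|F|\gamma/4)^2$.
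\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $m:=|R|$, and suppose that $\sum_bs_R(b)<c^{-\delta}m$. Then $R$ is neither empty nor equal to $\{1\}$, so all its elements exceed $1$. We first build a bipartite graph between $R$ and a small set $U\subseteq J$, and then show that walks in this graph reach more integers than $U$ contains.

\medskip
\noindent
\underline{\emph{Step 1: Choosing the edges.}}
Call a prime \emph{large} if it exceeds $c$. The \emph{smooth part} of a positive integer is its greatest divisor without large prime factors. For each $a\in R$ we only consider the first $c$ multiples $b$ of $a$ in $J$. The quotients $b/a$ are then $c$ consecutive integers, so
\begin{equation}\label{eq:once}
\text{for fixed $a$, a large prime divides at most one quotient $b/a$.}
\end{equation}

Following \cite{Er55}, set aside for each prime $p\le c$ one quotient with the greatest $p$-adic valuation. The valuation of any other quotient is at most that of its distance to this one. Hence the product of the smooth parts of the remaining quotients divides $(c-1)!$. It follows that at least
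\[
c-\pi(c)-\frac c{1+\delta/4}\ge\frac{\delta c}6
\]
of the quotients $b/a$ have smooth part at most $c^{1+\delta/4}$. We join $a$ to the corresponding $b$.

Every $b$ on an edge has $1\le s_R(b)\le c^4$. By the pigeonhole principle, there is a power of two $s\ge1$ such that at least $2\gamma m$ edges end in the set
\[
U:=\{b\in J\cap\mathbb Z:\ s/2<s_R(b)\le s\}.
\]
We keep only these edges. Our assumption implies
\begin{equation}\label{eq:U}
|U|<\frac{2c^{-\delta}m}s\le\frac{2c^{4-\delta}}s.
\end{equation}

\begin{claim}\label{claim:serve}
Let $a_1,\dots,a_t$ be distinct elements of $R$ dividing $b\in U$. If there are distinct prime powers $k_1,\dots,k_{t-1}$ with $k_i\mid a_i$ and $k_i\nmid a_t$ for all $i<t$, then $t\le s$.
\end{claim}

\begin{proof}
Let $p_i$ be the prime dividing $k_i$. Each $k_i$ divides $b$ but not $a_t$, so a prime $p$ occurs at most $v_p(b)-v_p(a_t)$ times among the $p_i$. Thus $a_tp_1\cdots p_{t-1}\mid b$, which shows that $b$ serves $a_t,a_1,\dots,a_{t-1}$.
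\end{proof}

\medskip
\noindent
\underline{\emph{Step 2: Deleting edges.}}
We carry out the following operations for as long as one of them deletes an edge.
\begin{enumerate}
\item[(D1)] If $a\in R$ has fewer than $\gamma$ neighbours, delete all edges at $a$.
\item[(D2)] If a prime power $k$ divides at most $2c^{1+\delta/4}$ neighbours of $b\in U$, delete the edges from $b$ to these neighbours.
\item[(D3)] If at most $c/s$ neighbours of $b\in U$ are divisible by both of the prime powers $k$ and $k'$, delete the edges from $b$ to these neighbours.
\end{enumerate}

Suppose that (D2) is applied $t$ times at $b$, with the prime powers $k_1,\dots,k_t$ in this order. Let $a_i$ be a neighbour lost in the $i$th application. Then $k_i$ divides $a_i$ but none of $a_{i+1},\dots,a_t$. The $k_i$ are therefore distinct, and Claim~\ref{claim:serve} gives $t\le s$.

Suppose next that (D3) is applied $t$ times at $b$, with the pairs $k_i,k_i'$, and choose $a_i$ in the same way. For $i<t$ we may name the two prime powers so that $k_i\nmid a_t$. By Claim~\ref{claim:serve}, the numbers $k_1,\dots,k_{t-1}$ take at most $s-1$ values. If $i<i'$ and $k_i=k_{i'}$, then $k_i'\nmid a_{i'}$, so by the argument for (D2) each value is taken at most $s$ times. Hence $t\le s(s-1)+1\le s^2$.

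In view of \eqref{eq:U}, the total number of deleted edges is at most
\[
\gamma m+|U|\bigl(2sc^{1+\delta/4}+sc\bigr)\le\gamma m+6c^{1-3\delta/4}m<2\gamma m.
\]
So some edges survive. Let $G$ be the graph that they form, without isolated vertices. From now on, edges and neighbours are those of $G$.

Let $(a,b)$ be an edge, and let $k\mid a$ be either $1$ or a prime power. We write $L_k(b)$ for the least common multiple of the neighbours of $b$ that are divisible by $k$, and $P_k(a,b)$ for the set of large primes dividing $L_k(b)/a$. Since $L_k(b)\mid b$, it follows from \eqref{eq:once} that the sets $P_k(a,b)$ are pairwise disjoint for fixed $a$ and $k$.

\begin{claim}\label{claim:P}
The set $P_k(a,b)$ is non-empty. If $s\le c$, then $|P_k(a,b)|<s$.
\end{claim}

\begin{proof}
Because (D2) no longer applies, more than $2c^{1+\delta/4}$ neighbours $a'$ of $b$ are divisible by $k$. (For $k=1$, use any prime factor of $a$.) They give distinct positive integers $L_k(b)/a'<2L_k(b)/a$. Hence $L_k(b)/a$ exceeds $c^{1+\delta/4}$. As it divides $b/a$, whose smooth part is at most $c^{1+\delta/4}$, it has a large prime factor.

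Now let $s\le c$, and suppose that $P_k(a,b)$ contains $s$ primes $p$. For each of them, $p^{v_p(a)+1}$ divides some neighbour of $b$, and therefore more than $s$ neighbours. We can thus choose a different such neighbour for each $p$. Together with $a$, these neighbours contradict Claim~\ref{claim:serve}.
\end{proof}

\medskip
\noindent
\underline{\emph{Step 3: Counting the endpoints of walks.}}
By a median of a finite list we mean an entry such that at least half of the entries are at most as large, and at least half are at least as large. For every $a$ in $G$, take a median of the numbers $|P_1(a,b)|$ over the neighbours $b$ of $a$. Let $\sigma\ge1$ be the greatest of these medians, attained at $a_0$ say. Call an edge $(a,b)$ \emph{light} if $|P_1(a,b)|\le\sigma$. Then every $a$ in $G$ lies on at least $\gamma/2$ light edges.

On the other hand, $a_0$ has at least $\gamma/2$ neighbours $b$ with $|P_1(a_0,b)|\ge\sigma$. Choosing exactly $\sigma$ primes from each of these disjoint sets, we obtain a set $\Pi$ of primes with
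\begin{equation}\label{eq:Pi}
|\Pi|\ge\gamma\sigma/2\qquad\text{and}\qquad|\Pi\cap P_1(a_0,b)|\le\sigma\quad\text{for every neighbour $b$ of $a_0$}.
\end{equation}

For $p\in\Pi$, put $k_p:=p^{v_p(a_0)+1}$, and let $b_0$ be the neighbour of $a_0$ with $p\in P_1(a_0,b_0)$. A \emph{$p$-walk of length $i$} is a walk
\[
b_0,\ a_1,\ b_1,\ \dots,\ a_i,\ b_i
\]
in $G$ such that $k_p\mid a_\nu$ and $(a_\nu,b_\nu)$ is light for $1\le\nu\le i$. With $h:=\lfloor\log_2c\rfloor+2$, let $W_p\subseteq U$ be the set of endpoints of the $p$-walks of lengths $1,\dots,h$.

\begin{claim}\label{claim:overlap}
No integer lies in more than $(h+1)\sigma$ of the sets $W_p$.
\end{claim}

\begin{proof}
Fix a walk as above that ends at the given integer $b_i$. Since $a_{\nu+1}\mid L_1(b_\nu)$ for all $\nu<i$, we have
\[
L_1(b_i)\ \Big|\ a_0\prod_{\nu=0}^i\frac{L_1(b_\nu)}{a_\nu}.
\]
If $b_i\in W_{p'}$, then $k_{p'}$ divides $L_1(b_i)$ but not $a_0$. So $p'$ lies in one of the sets $P_1(a_\nu,b_\nu)$. Each of these contains at most $\sigma$ elements of $\Pi$, by \eqref{eq:Pi} for $\nu=0$ and by lightness for $\nu\ge1$.
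\end{proof}

\begin{claim}\label{claim:W}
For every $p\in\Pi$ we have $|W_p|\ge c^{3-o(1)}/s$.
\end{claim}

\begin{proof}
Write $k:=k_p$. Some neighbour of $b_0$ is divisible by $k$, and hence more than $c$ are. Applying Lemma~\ref{lem:union} to $c$ of them and their light edges gives $|W_p|\ge c^{2-o(1)}$. This is enough if $s>c$, so we assume $s\le c$.

The plan is to repeat the construction of $\Pi$ among the multiples of $k$. For each $a$ in $G$ with $k\mid a$, let $\tau(a)$ be a median of the numbers $|P_k(a,b)|$ over the light edges $(a,b)$. By Claim~\ref{claim:P} we have $1\le\tau(a)<c$. Say that $a'$ \emph{follows} $a$ if $k\mid a'$ and there is a light edge $(a,b)$ such that $a'$ is a neighbour of $b$.

Start at a neighbour of $b_0$ that is divisible by $k$. As long as the current vertex $a$ is followed by some $a'$ with $\tau(a')>2\tau(a)$, move to $a'$. After at most $\lfloor\log_2c\rfloor$ moves we stop at a vertex $a_*$. With $\tau:=\tau(a_*)$, every $a'$ that follows $a_*$ satisfies $\tau(a')\le2\tau$.

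There are at least $\gamma/4$ light edges $(a_*,b)$ with $|P_k(a_*,b)|\ge\tau$. We choose exactly $\tau$ primes from each of these disjoint sets, and obtain a set $\Pi'$ of at least $\gamma\tau/4$ primes.

Let $r\in\Pi'$ have been chosen from $P_k(a_*,b)$, and put $k_r':=r^{v_r(a_*)+1}$. Some neighbour of $b$ is divisible by both $k$ and $k_r'$. Since (D3) no longer applies, we can pick $\lceil c/s\rceil$ such neighbours $a'$. Each of them follows $a_*$, and so lies on at least $\gamma/4$ light edges $(a',b')$ with $|P_k(a',b')|\le2\tau$. Let $W_r'$ be the set of all $b'$ that arise in this way. The choice of $h$ ensures that $W_r'\subseteq W_p$, and Lemma~\ref{lem:union} gives
\[
|W_r'|\ge c^{2-o(1)}/s.
\]

Finally, fix $b'\in W_r'$, reached through $b$ and $a'$ as above. Then
\[
L_k(b')\ \Big|\ a_*\cdot\frac{L_k(b)}{a_*}\cdot\frac{L_k(b')}{a'}.
\]
If $b'\in W'_{r'}$ for some $r'\in\Pi'$, then $k'_{r'}$ divides $L_k(b')$ but not $a_*$. So $r'$ lies in $\Pi'\cap P_k(a_*,b)$ or in $P_k(a',b')$, which leaves at most $3\tau$ possibilities for $r'$. We conclude that
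\[
|W_p|\ge\frac1{3\tau}\sum_{r\in\Pi'}|W_r'|\ge\frac\gamma{12}\cdot\frac{c^{2-o(1)}}s=\frac{c^{3-o(1)}}s.\qedhere
\]
\end{proof}

Combining \eqref{eq:Pi} with Claims~\ref{claim:overlap} and~\ref{claim:W}, we arrive at
\[
|U|\ge\frac1{(h+1)\sigma}\sum_{p\in\Pi}|W_p|\ge\frac{\gamma}{2(h+1)}\cdot\frac{c^{3-o(1)}}s=\frac{c^{4-o(1)}}s.
\]
For large $c$ this contradicts \eqref{eq:U}. Theorem~\ref{thm:upper} follows, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
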